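# Optimal commutator thresholds for approximately macroscopically unique states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Mumford, Lin proved that $n$ self-adjoint contractions with commutators below some unspecified $\delta(n,\varepsilon)$ have an $\varepsilon$-approximate joint eigenvector at every point of their synthetic spectrum. We show that the best $\delta(n,\varepsilon)$ in this theorem has order $\min\{\varepsilon/n,\ \varepsilon^{3/2}/\sqrt n\}$. We also show that the threshold for the existence of such a vector has order $\varepsilon^2/n$. Both orders are sharp in $n$ and $\varepsilon$ simultaneously, and the positive results hold for unbounded operators. The obstruction to existence is infinite-dimensional: for matrices of arbitrary size, the threshold for small average variance has order $\varepsilon^2/\sqrt n$.

## 1. Introduction

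Throughout, $n\ge2$, and $T_1,\dots,T_n$ are self-adjoint operators on a nonzero complex Hilbert space. For a unit vector $v$ in $\mathcal D=\bigcap_j\operatorname{Dom}T_j$, put
$$m_j(v)=\langle v,T_jv\rangle,\qquad \operatorname{sd}_j(v)=\|(T_j-m_j(v))v\|,\qquad \operatorname{var}_j(v)=\operatorname{sd}_j(v)^2 .$$
The vector $v$ is an *$\varepsilon$-AMU* (approximately macroscopically unique) state if $\operatorname{sd}_j(v)<\varepsilon$ for **every** $j$. Mumford [M] asked whether small commutators guarantee such states.

Let $\theta(t)=\min\{1,\,4(1-|t|)_+\}$, and for $x\in\mathbb R^n$ set
$$\Theta_{x,\eta}=\theta\Big(\frac{T_1-x_1}{\eta}\Big)\cdots\theta\Big(\frac{T_n-x_n}{\eta}\Big).$$
The *synthetic spectrum* $\mathrm{sSp}^\eta(T)$ is the union of the closed balls of radius $\eta$ about the points $x$ with $\|\Theta_{x,\eta}\|\ge1-\eta$. Lin restricts $x$ to a finite grid containing $0$. Our positive result allows every $x$, and our counterexamples use $x=0$, so the grid plays no role.

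**Lin's theorem** [L1, Theorem 1.4]. *For all $n$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $T_1,\dots,T_n$ be self-adjoint contractions on $\ell^2$ with $\|[T_j,T_k]\|<\delta$. Then for every $\lambda\in\mathrm{sSp}^{\varepsilon/4}(T)$ there is an $\varepsilon$-AMU state $v$ with $|m_j(v)-\lambda_j|<\varepsilon$ for all $j$.*

The synthetic spectrum is nonempty when $\delta$ is small enough [L2, Proposition 2.11], so this answers Mumford's question. There are thus two thresholds:

- $\delta_{\rm Lin}(n,\varepsilon)$ is the supremum of the $\delta$ for which Lin's statement holds.
- $\delta_{\rm ex}(n,\varepsilon)$ is the supremum of the $\delta$ for which every such tuple has at least one $\varepsilon$-AMU state.

### Previous results

Lin's proof is by contradiction and gives no estimate. Lin and Wang [LW] extended the theorem to unbounded operators, with an unspecified $\delta$ that also depends on a bound for $|\lambda|$. Liu, Wang, Wang and Xu [LWWX] gave explicit estimates in the opposite direction, from states of small variance to points of the synthetic spectrum.

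The best general quantitative bound I know comes from Hastings's successive soft measurements [H1] (see also [H2]), which have mean-square error $O(n\delta)$. Averaging over outcomes gives a state whose *average* variance is $O(n\delta)$. For the largest variance, which is what Mumford's definition requires, this gives $O(n^2\delta)$, that is, $\delta_{\rm ex}\gtrsim\varepsilon^2/n^2$.

For two matrices, commuting approximants exist at distance $O(\sqrt\delta)$ [KS]. For more matrices there are Hilbert–Schmidt approximants, with an exponent that deteriorates with $n$ [BK]. Variance bounds are also known at points of the Clifford spectrum [DLS].

### New results

Call a tuple *$\delta$-commuting* if
$$\|[e^{isT_j},e^{itT_k}]\|\le\delta|st|\qquad(s,t\in\mathbb R,\ 1\le j,k\le n).$$
For bounded operators this is equivalent to $\|[T_j,T_k]\|\le\delta$ (Section 2). It also covers position and momentum, with $\delta=\hbar$. For unbounded operators it is a different hypothesis from those of [LW]. Put
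$$\Delta(n,\varepsilon)=\min\Big\{\frac{\varepsilon}{n},\ \frac{\varepsilon^{3/2}}{\sqrt n}\Big\}.$$

**Theorem A (optimal form of Lin's theorem).** *Let $0<\varepsilon\le1$, and let $T$ be a possibly unbounded $\delta$-commuting tuple with $\delta\le10^{-7}\Delta(n,\varepsilon)$. For every $\lambda\in\mathrm{sSp}^{\varepsilon/4}(T)$ there is a unit vector $v\in\mathcal D$ with $\|(T_j-\lambda_j)v\|<\varepsilon$ for all $j$. Moreover, for $\varepsilon\le1/32$,*
$$10^{-7}\Delta(n,\varepsilon)\le\delta_{\rm Lin}(n,\varepsilon)\le256\,\Delta(n,\varepsilon).$$

This contains Lin's conclusion, because $\|(T_j-\lambda_j)v\|^2=\operatorname{var}_j(v)+|m_j(v)-\lambda_j|^2$.

**Theorem B (optimal answer to Mumford's question).** *Let $\delta>0$. Every possibly unbounded $\delta$-commuting tuple has a unit vector $v\in\mathcal D$ with*
$$\operatorname{var}_j(v)<\frac{n\delta}{2}\quad\text{for all }j .$$
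*Moreover, for $0<\varepsilon\le1/2$,*
$$\frac{2\varepsilon^2}{n}\le\delta_{\rm ex}(n,\varepsilon)\le\frac{8000\,\varepsilon^2}{n}.$$

The upper bound comes from $n$ contractions with commutators $O(1/n)$ whose average variance is at least $1/4$ in every state. For small $\varepsilon$, the threshold $\delta_{\rm Lin}$ is much larger than $\delta_{\rm ex}$. Between them the synthetic spectrum can be empty, so both theorems are needed.

**Theorem C (matrices).** *For Hermitian matrices of any size, with $\|\cdot\|_2$ the normalized Hilbert–Schmidt norm,*
$$\min_{\|v\|=1}\sum_j\operatorname{var}_j(v)\le\Big(2n\sum_{j<k}\|[T_j,T_k]\|_2^2\Big)^{1/2}. \tag{1}$$
*In particular, commutators of norm at most $\varepsilon^2/\sqrt n$ guarantee a state of average variance less than $\varepsilon^2$. For $\varepsilon\le1/8$, the bound $128\,\varepsilon^2/\sqrt n$ does not guarantee this, even for contractions. Finally, $\delta$-commuting matrices with $\delta>0$ have a state in which every variance is less than $n^{5/6}\delta$.*

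Section 7 gives versions of Theorems A and B modulo compact operators, with a whole orthonormal basis of AMU states.

The numerical constants are not optimized. The optimal order of the *largest* variance for matrices is not determined here; Theorem C places it between $n^{1/2}\delta$ and $n^{5/6}\delta$.

## 2. Preliminaries

Let $T$ be self-adjoint and $X$ bounded. The following are equivalent:

1. $\|[e^{isT},X]\|\le d|s|$ for all real $s$.
2. $X$ preserves $\operatorname{Dom}T$, and $\|[T,X]x\|\le d\|x\|$ on this domain.

If (1) holds and $x\in\operatorname{Dom}T$, then $s^{-1}(e^{isT}-1)Xx$ stays bounded as $s\to0$. The spectral theorem and Fatou's lemma give $Xx\in\operatorname{Dom}T$, and the bound follows in the limit. For the converse, differentiate $e^{isT}Xe^{-isT}x$.

We write $\|[T,X]\|\le d$ when these conditions hold. Applying the equivalence twice shows that a bounded tuple is $\delta$-commuting exactly when $\|[T_j,T_k]\|\le\delta$ for all $j,k$.

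For a $\delta$-commuting tuple and $f(t)=\int e^{ist}\,d\nu(s)$, with $\nu$ a finite complex measure, integration gives
$$\|[T_j,f(T_k)]\|\le\delta\int|s|\,d|\nu|(s). \tag{2}$$
In particular $e^{-aT_1^2}\cdots e^{-aT_n^2}x\in\mathcal D$ for all $x$ and all $a>0$. Letting $a\to0$ shows that $\mathcal D$ is dense.

We also use Robertson's inequality: for bounded $T_j$ and bounded $N=\pm N^*$,
$$|\langle v,[T_j,N]v\rangle|\le2\operatorname{sd}_j(v)\,\|Nv\|. \tag{3}$$

## 3. Proof of Theorem A

The cutoff $\theta$ has corners and is not operator Lipschitz, so we do not commute $T_j$ through $\Theta_{x,\eta}$. Instead we follow a bounded, regularized energy along the product, and use convex duality at the end.

### 3.1. The effect of one cutoff

Put $\sigma=\sqrt{1-\theta^2}$, so that $0\le1-\theta\le\sigma$. The next lemma combines the IMS localization identity with a special case of the operator Hölder estimates of [AP], which we prove directly.

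**Lemma 1.** *Let $B$ be self-adjoint, $0\le X\le1$, $\|[B,X]\|\le d$ and $\|x\|\le1$. Then*
$$\langle\theta(B)x,X\theta(B)x\rangle\le\langle x,Xx\rangle+42\sqrt d\,\|\sigma(B)x\|.$$

*Proof.* Let $g$ be either $1-\theta$ or $\sigma$. Then $f=1-g$ is even, absolutely continuous and supported in $[-1,1]$, and it is constant on $[-3/4,3/4]$.

For $0<s<1/4$, the function $\phi(s)=g'(3/4+s)$ equals $4$ in the first case and $4\theta/\sigma$ in the second. It vanishes for $s>1/4$. Since $\sigma^2\ge1-\theta=4s$, in both cases $\phi$ is nonnegative, nonincreasing and at most $2s^{-1/2}$. Splitting the integral at $1/|\xi|$ gives
$$\Big|\int_0^\infty\phi(s)e^{is\xi}\,ds\Big|\le4|\xi|^{-1/2}+\frac{2\phi(1/|\xi|)}{|\xi|}\le8|\xi|^{-1/2}.$$
Hence $\hat f(\xi)=\int f(t)e^{-it\xi}dt$ satisfies $|\hat f(\xi)|\le16|\xi|^{-3/2}$.

Because $\|X-\frac12\|\le\frac12$, we have $\|[e^{i\xi B},X]\|\le\min\{1,d|\xi|\}$. Fourier inversion gives
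$$\|[g(B),X]\|\le\frac{16}{\pi}\int_0^\infty\min\{1,d\xi\}\,\xi^{-3/2}d\xi=\frac{64}{\pi}\sqrt d\le21\sqrt d .$$

Write $\theta,\sigma$ for $\theta(B),\sigma(B)$. Since $\theta^2+\sigma^2=1$,
$$\theta X\theta=X-\sigma X\sigma-\tfrac12[1-\theta,[1-\theta,X]]-\tfrac12[\sigma,[\sigma,X]].$$
Now use $\sigma X\sigma\ge0$ and $\frac12|\langle x,[g,[g,X]]x\rangle|\le\|gx\|\,\|[g,X]\|\le21\sqrt d\,\|\sigma x\|$. ∎

### 3.2. The positive statement

Let $\eta=\varepsilon/4$. Choose $x$ with $|x-\lambda|\le\eta$ and $\|\Theta_{x,\eta}\|\ge1-\eta$, and put
$$B_j=\frac{T_j-x_j}{\eta},\qquad D=\frac{\delta}{\eta^2},\qquad\ell=\sqrt{2n\eta}.$$
The $B_j$ are $D$-commuting, and the hypothesis on $\delta$ gives
$$D\le10^{-5}\min\{\ell^{-1},\ell^{-2}\}. \tag{4}$$

Choose a unit vector $u_{n+1}$ with $\|\Theta_{x,\eta}u_{n+1}\|^2\ge1-2\eta$. Define
$$u_k=\theta(B_k)u_{k+1},\qquad b_k=\|\sigma(B_k)u_{k+1}\|\qquad(k=n,\dots,1).$$
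Then $\sum_kb_k^2=1-\|u_1\|^2\le2\eta$. Consequently
$$\|u_1\|^2\ge\tfrac12,\qquad\sum_kb_k\le\ell,\qquad\|u_k-u_{k+1}\|\le b_k,\qquad\|B_ku_k\|\le1 .$$

**Step 1: a regularized energy.** Set $L=\max\{6,1/(2\ell)\}$. Fix weights $w_j>0$ with sum $1$. Let $C_k$ be the closed, densely defined column operator $v\mapsto(\sqrt{w_j}B_jv)_{j\ge k}$, and let $C_{n+1}=0$. Define
$$N_k(y)^2=\min_{v\in\operatorname{Dom}C_k}\big(\|C_kv\|^2+L^2\|v-y\|^2\big),\qquad Y_k=L^2(L^2+C_k^*C_k)^{-1}.$$
By the spectral theorem, the minimizer is $v=Y_ky$ and $N_k(y)^2=L^2\langle y,(1-Y_k)y\rangle$. In particular $N_k$ is a seminorm bounded by $L\|\cdot\|$.

We claim that
$$\|[B_l,Y_k]\|\le D/L\quad\text{for all }k,l. \tag{5}$$
Conjugating every $B_j$ by $e^{isB_l}$ replaces $C=C_k$ by $C'=C+E$, with the same domain and $\|E\|\le D|s|$. The resolvents $R=(L^2+C^*C)^{-1}$ and $R'=(L^2+C'^*C')^{-1}$ satisfy
$$\langle y,(R-R')z\rangle=\langle ERy,C'R'z\rangle+\langle CRy,ER'z\rangle .$$
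Since $\|R\|,\|R'\|\le L^{-2}$ and $\|CR\|,\|C'R'\|\le(2L)^{-1}$, we get $L^2\|R-R'\|\le D|s|/L$. This proves (5).

**Step 2: $N_1(u_1)^2\le3$.** By (5), the vector $v=Y_{k+1}u_k$ lies in $\operatorname{Dom}B_k$, and $\|B_kv\|\le1+D/L$. Using it as a competitor in the definition of $N_k(u_k)$ gives
$$N_k(u_k)^2\le N_{k+1}(u_k)^2+w_k(1+D/L)^2. \tag{6}$$
We bound $N_{k+1}(u_k)$ in two ways, by the triangle inequality and by Lemma 1 with $X=1-Y_{k+1}$:
$$N_{k+1}(u_k)\le N_{k+1}(u_{k+1})+Lb_k, \tag{7}$$
$$N_{k+1}(u_k)^2\le N_{k+1}(u_{k+1})^2+42L^{3/2}\sqrt D\,b_k. \tag{8}$$

Suppose first that $\ell\le1/12$, so $L=1/(2\ell)$. Starting from $N_{n+1}=0$, downward induction with (6) and (7) gives
$$N_k(u_k)\le(1+D/L)\Big(\sum_{j\ge k}w_j\Big)^{1/2}+L\sum_{j\ge k}b_j .$$
By (4), $N_1(u_1)\le\frac32+2D\ell<\sqrt3$.

Suppose next that $\ell>1/12$. Then $L=6$ and $D/L\le2\cdot10^{-5}$. Summing (6) and (8) and using (4) gives
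$$N_1(u_1)^2\le(1+2\cdot10^{-5})^2+42\cdot6^{3/2}\cdot10^{-5/2}<3 .$$

**Step 3: removing the weights.** Consider the nonnegative convex functions
$$F_j(v)=\|B_jv\|^2+L^2\|v-u_1\|^2\qquad(v\in\mathcal D).$$
Step 2 says that $\inf_v\sum_jw_jF_j(v)\le3$ for every strictly positive probability vector $w$.

We claim that some $v$ has $F_j(v)<3.5$ for all $j$. Otherwise the convex set $\{(F_j(v))_j:v\in\mathcal D\}+[0,\infty)^n$ is disjoint from $(-\infty,3.5)^n$. Separation then gives a probability vector $p$ with $\sum_jp_jF_j\ge3.5$ on $\mathcal D$. The weights $w_j=0.9p_j+0.1/n$ contradict Step 2.

Fix such a $v$. If $\|B_jv\|\ge3\|v\|$ for some $j$, then
$$F_j(v)\ge9\|v\|^2+36\|v-u_1\|^2\ge\tfrac{36}{5}\|u_1\|^2\ge3.6,$$
which is false. So $v\neq0$ and $\|B_jv\|<3\|v\|$ for all $j$. After normalizing $v$,
$$\|(T_j-\lambda_j)v\|<3\eta+\eta=\varepsilon .$$

### 3.3. Sharpness

Let $\varepsilon\le1/32$ and $\eta=\varepsilon/4$. We construct self-adjoint contractions on $\mathbb C^2$, with commutators at most $256\Delta(n,\varepsilon)$, such that
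$$\|\Theta_{0,\eta}\|\ge1-\eta,\qquad T_1^2+T_n^2\ge4\varepsilon^2. \tag{9}$$
Then $0\in\mathrm{sSp}^\eta(T)$. Lin's conclusion at $\lambda=0$ would give $\|T_jv\|^2<2\varepsilon^2$ for all $j$, contradicting (9). Tensoring with the identity moves the example to $\ell^2$. The mechanism is the steering of a state by repeated measurement, familiar from the quantum Zeno effect.

Let $e(a)=(\cos a,\sin a)$, and let $P(a)$ be the projection onto $e(a)^\perp$. Then $\|[P(a),P(b)]\|=\frac12|\sin2(a-b)|$.

**Case $n\varepsilon\le16$.** Put
$$\varphi=\min\{1,\sqrt{n\eta}\},\qquad M=\frac{4\varepsilon}{\varphi},\qquad T_k=M\,P\Big(\frac{k-1}{n-1}\varphi\Big).$$
Then $\eta<M\le1$. The operators $\theta(T_k/\eta)$ are the projections onto the vectors $e(\frac{k-1}{n-1}\varphi)$, so
$$\|\Theta_{0,\eta}\|=\cos^{n-1}\frac{\varphi}{n-1}\ge1-\frac{\varphi^2}{2(n-1)}\ge1-\eta .$$
Also $T_1^2+T_n^2\ge M^2(1-\cos\varphi)\ge M^2\varphi^2/4=4\varepsilon^2$. The commutators are at most
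$$M^2\varphi=\max\{16\varepsilon^2,\ 32\varepsilon^{3/2}/\sqrt n\}\le256\,\Delta(n,\varepsilon).$$

**Case $n\varepsilon>16$.** Here $n>512$. Put $\beta=\eta/2$ and $\gamma=\pi/(2(n-2))$, so that $\gamma<\beta$. Define $t\in(0,1)$ by
$$t=1-\frac{\tan(\beta-\gamma)}{\tan\beta}=\frac{\sin\gamma}{\sin\beta\cos(\beta-\gamma)}\le\frac{2\gamma}{\sin\eta}\le\frac4{n\eta}.$$
Set
$$T_1=2\varepsilon P(0),\qquad T_n=2\varepsilon P(\pi/2),\qquad T_k=\frac\eta4\Big(3+tP\big((k-2)\gamma+\beta\big)\Big)\quad(1<k<n).$$
Then $T_1^2+T_n^2=4\varepsilon^2$ and $[T_1,T_n]=0$. Since $\eta t/4\le1/n<\varepsilon$, all other commutators are at most $\varepsilon/n=\Delta(n,\varepsilon)$.

For $1<k<n$ we have $\theta(T_k/\eta)=1-tP((k-2)\gamma+\beta)$. The choice of $t$ gives
$$(1-tP(a+\beta))\,e(a)=\rho\,e(a+\gamma),\qquad\rho=\frac{\cos\beta}{\cos(\beta-\gamma)}\ge e^{-\gamma\tan\beta}.$$
Thus $\Theta_{0,\eta}^*e(0)=\rho^{n-2}e(\pi/2)$, and $\rho^{n-2}\ge1-\frac\pi2\tan\beta\ge1-\eta$. This proves (9) and completes the proof of Theorem A. ∎

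## 4. Theorem B: existence

We show that minimizing the *sum* of the variances controls *each* variance. Let the tuple be $\delta$-commuting, and put
$$V=\inf\Big\{\sum_k\operatorname{var}_k(v):v\in\mathcal D,\ \|v\|=1\Big\}.$$
Choose a minimizing sequence $v_r$ along which $\operatorname{var}_k(v_r)$ converges, to $s_k$ say, for every $k$. Then $\sum_ks_k=V$.

**Lemma 2.** *For every $j$, with $W_j=s_j(V-s_j)$,*
$$\sqrt{4s_j^2+W_j}-\sqrt{W_j}\le\delta\sqrt{n-1}. \tag{10}$$

*Proof.* We take the second variation in the direction $(T_j-m_j)v$, truncated so as to stay in the domain.

Write $v=v_r$ and $A_k=T_k-m_k(v)$. All limits are as $r\to\infty$ unless stated otherwise. On $\mathcal D$ consider the form, depending on $r$,
$$q(x,y)=\sum_k\langle A_kx,A_ky\rangle-V\langle x,y\rangle .$$
The definition of $V$ gives
$$\|x\|^2q(x,x)\ge\sum_k\langle x,A_kx\rangle^2. \tag{11}$$
So $q$ is nonnegative. Also $q(v,v)\to0$.

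Fix $0<h\le1$, and put
$$B=\frac{\sin(hA_j)}h,\qquad G=1-\frac1{2h}\int_{-h}^he^{isA_j}ds,\qquad w=Bv,\qquad C_k=[A_k,B].$$
By (2), $B$ and $G$ preserve $\mathcal D$, with $\|C_k\|\le\delta$ and $\|[A_k,G]\|\le\delta h$. By functional calculus,
$$C_j=0,\qquad0\le G\le h^2A_j^2,\qquad GA_jv=A_jv-w,\qquad\|w\|\le\|A_jv\|.$$
For $x=Gv,\ Bv,\ B^2v$, the numbers $q(x,x)$ are bounded in $r$. By Cauchy–Schwarz, $q(v,x)\to0$ for each of these vectors. Pass to a subsequence along which the real limits
$$c=\lim\langle A_jv,w\rangle,\qquad E=\lim q(w,w)$$
exist. Note that $|c|\le s_j$.

*Step 1: $c\to s_j$ as $h\to0$.* Expand
$$q(v,Gv)=\sum_k\langle A_kv,GA_kv\rangle+\sum_k\langle A_kv,[A_k,G]v\rangle-V\langle v,Gv\rangle .$$
The left side tends to $0$. The last two terms are $O(h)$, uniformly in $r$. The first sum has nonnegative terms, and its $j$th term tends to $s_j-c$. Hence $s_j-c=O(h)$.

*Step 2: $E\ge4c^2$.* Apply (11) to $x=v+tw$ with $t$ real, keeping only the $j$th term. We have $q(x,x)\to t^2E$ and
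$$\langle x,A_jx\rangle=2t\langle A_jv,w\rangle+O(t^2),\qquad\|x\|^2=1+O(t).$$
For fixed $h$ these estimates are uniform in $r$. Let $r\to\infty$, divide by $t^2$, and let $t\to0$.

*Step 3: an upper bound for $E$.* The identities $A_kBw=BA_kw+C_kw$ and $BA_kv=A_kw-C_kv$ give
$$q(w,w)-q(v,B^2v)=\sum_{k\ne j}\big(\langle C_kv,A_kw\rangle-\langle A_kv,C_kw\rangle\big).$$
The absolute value of the right side is at most
$$\delta\sqrt{n-1}\,\Big[\Big(\sum_{k\ne j}\|A_kw\|^2\Big)^{1/2}+\|w\|\Big(\sum_{k\ne j}\|A_kv\|^2\Big)^{1/2}\Big].$$
Here $\sum_{k\ne j}\|A_kw\|^2=q(w,w)+V\|w\|^2-\|A_jw\|^2$, and $\|A_jw\|\ge|\langle v,A_jw\rangle|\to|c|$. Put $W=Vs_j-c^2$, so that $W\ge W_j$. In the limit,
$$E\le\delta\sqrt{n-1}\,\big(\sqrt{E+W}+\sqrt W\big).$$
Therefore $\sqrt{E+W}-\sqrt W\le\delta\sqrt{n-1}$. Insert $E\ge4c^2$ and let $h\to0$. ∎

Choose $j$ with $s_j=s:=\max_ks_k$, so that $W_j\le(n-1)s^2$. The left side of (10) is nonincreasing in $W_j$. Hence $s(\sqrt{n+3}-\sqrt{n-1})\le\delta\sqrt{n-1}$, that is,
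$$s\le\frac\delta4\Big(n-1+\sqrt{(n+1)^2-4}\Big)<\frac{n\delta}2 .$$
For large $r$, the vector $v_r$ proves the first assertion of Theorem B. It follows that $\delta_{\rm ex}\ge2\varepsilon^2/n$.

We record a second consequence of (10). Since $W_j\le sV$ and $4s^2+W_j\le4sV$, we have $4s^2\le3\delta\sqrt{(n-1)sV}$. Thus
$$s^3\le(n-1)\delta^2V. \tag{12}$$

## 5. Theorem B: sharpness

**Proposition 3.** *Let $A\ge4$ and $n\ge15A$. There are self-adjoint contractions $T_1,\dots,T_n$ on a separable Hilbert space such that*
$$\|[T_j,T_k]\|\le\frac{500A}n,\qquad\frac1n\sum_j\operatorname{sd}_j(v)\ge1-\frac2A\quad\text{for every unit vector }v.$$

The construction has $n$ particles with positive sizes $x_j$. The operator $T_j$ exchanges states in which particle $j$ is of at most typical size with states in which it is far above the average. A state that makes $T_j$ sharp must weight the two possibilities almost equally. However, most particles cannot be far above the average. One move changes the average by a factor $1+O(1/n)$, which makes the commutators small. The idea was suggested by Lipschitz maps without approximate fixed points [LS].

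*Proof.* **One particle.** Let $K=L^2(\mathbb R)\otimes\ell^2$, and let $q$ be multiplication by the real variable. Fix a unitary $J:K\to\ell^2$. Put
$$\chi(t)=\min\{1,(1-t)_+\},\qquad\psi(t)=\sqrt2\,\sin(\pi t)\,\mathbf 1_{[1,2]}(t).$$
Then $\|\psi\|_{L^2}=1$ and $\|\psi'\|_{L^2}=\pi$. For $r\in\mathbb R$, define a contraction on $K$ by
$$S(r)\xi=\psi(\,\cdot-r)\otimes J\chi(q-r)\xi .$$
Directly from the definition,
$$S(r)^*S(r)=\chi(q-r)^2,\qquad S(r)S(r)^*\le\mathbf 1_{[r+1,r+2]}(q),\qquad S(r)^2=0, \tag{13}$$
$$\|S(r)-S(r')\|\le(\pi+1)|r-r'|. \tag{14}$$
By (13), $\|S(r)\pm S(r)^*\|\le1$. Also, $S(r)$ is unchanged by multiplication on either side by $\mathbf 1_{\{q\le r+2\}}$.

**The tuple.** On $K^{\otimes n}$, with coordinates $q_1,\dots,q_n$, put
$$x_k=e^{q_k},\qquad r_j=\log\Big(\frac An\sum_{k\ne j}x_k\Big).$$
Let $S_j$ act as $S(r_j)$ on the $j$th factor, with the other coordinates as parameters. Precisely, $S_j$ is multiplication by the norm-continuous function $S(r_j)\otimes1$ on $L^2(\mathbb R^{n-1};K\otimes(\ell^2)^{\otimes(n-1)})$. Set $T_j=S_j+S_j^*$.

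**Every state is uncertain.** We have $[T_j,S_j-S_j^*]=2[S_j^*,S_j]$. So (3) gives
$$\operatorname{sd}_j(v)\ge\langle v,[S_j^*,S_j]v\rangle .$$
By (13),
$$[S_j^*,S_j]\ge1-\mathbf 1_{\{q_j\ge r_j\}}-\mathbf 1_{\{q_j\ge r_j+1\}}.$$
For $a>0$, the inequality $x_j\ge\frac an\sum_{k\ne j}x_k$ implies $x_j\ge\frac a{n+a}\sum_kx_k$. It can therefore hold for at most $n/a+1$ indices $j$. Taking $a=A$ and $a=eA$ gives the operator inequality
$$\sum_j[S_j^*,S_j]\ge n-\frac nA-\frac n{eA}-2\ge n\Big(1-\frac2A\Big).$$
This proves the bound on the standard deviations.

**The commutators are small.** Fix $j\ne k$. Both $T_j$ and $T_k$ decompose over the remaining $n-2$ coordinates, so fix those coordinates. Put
$$b=\sum_{l\ne j,k}x_l>0,\qquad\kappa=\frac{e^2A}n<\frac12,\qquad r_0=\log\frac{Ab}n .$$
Let $T_j^0$ and $T_k^0$ be $S(r_0)+S(r_0)^*$ acting on the $j$th and $k$th factors respectively. These two operators commute. Let $P_j,P_k$ be the projections onto $\{x_j\le2\kappa b\}$ and $\{x_k\le2\kappa b\}$.

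The operator $T_j$ is supported on $\{x_j\le\kappa(b+x_k)\}$, and $T_k$ is supported on $\{x_k\le\kappa(b+x_j)\}$. On the intersection of these sets,
$$\max\{x_j,x_k\}\le\frac{\kappa b}{1-\kappa}\le2\kappa b .$$
Therefore $T_jT_k=T_jP_kP_jT_k$. Likewise $T_j^0T_k^0=T_j^0P_kP_jT_k^0$.

On the range of $P_k$ we have $0\le r_j-r_0=\log(1+x_k/b)\le2\kappa$. By (14) and symmetry,
$$\|(T_j-T_j^0)P_k\|\le4(\pi+1)\kappa,\qquad\|P_j(T_k-T_k^0)\|\le4(\pi+1)\kappa .$$
Thus $\|T_jT_k-T_j^0T_k^0\|\le8(\pi+1)\kappa$. Taking adjoints and subtracting gives
$$\|[T_j,T_k]\|\le16(\pi+1)e^2\frac An\le\frac{500A}n .\qquad∎$$

For $n\ge60$, take $A=4$. This gives contractions with commutators at most $2000/n$ and average variance at least $1/4$ in every state.

For $2\le n<60$, take $\lfloor n/2\rfloor$ copies each of the Pauli operators $X\otimes1$ and $Z\otimes1$ on $\mathbb C^2\otimes\ell^2$, and a zero operator if $n$ is odd. The variances of $X\otimes1$ and $Z\otimes1$ always sum to at least $1$, so the same two bounds hold.

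Multiplying either tuple by $2\varepsilon\le1$ gives contractions with commutators at most $8000\varepsilon^2/n$ and no $\varepsilon$-AMU state. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

### 6.1. The upper bounds

We use successive soft measurements, as in [H1]. The gain comes from the trace: measured in the tracial state, the disturbances add in square. This is expressed by the following version of the quantum union bound of [G, OV].

**Lemma 4.** *For positive contractions $\Phi_1,\dots,\Phi_N$ on a real Hilbert space and any vector $x$,*
$$\langle x,x-\Phi_N\cdots\Phi_1x\rangle\le2\sum_k\langle x,(1-\Phi_k)x\rangle .$$

*Proof.* Put $x_0=x$, $x_k=\Phi_kx_{k-1}$ and $R=\langle x,x-x_N\rangle\ge0$. Since $1-\Phi_k\le1-\Phi_k^2$,
$$\sum_k\langle x_{k-1},(1-\Phi_k)x_{k-1}\rangle\le\|x\|^2-\|x_N\|^2\le2R .$$
Cauchy–Schwarz applied to $R=\sum_k\langle x,(1-\Phi_k)x_{k-1}\rangle$ gives $R^2\le2R\sum_k\langle x,(1-\Phi_k)x\rangle$. ∎

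Let $\tau$ be the normalized trace. Fix $a>0$ and put
$$K_j(y)=(2\pi a)^{-1/4}\exp\big(-(T_j-y)^2/(4a)\big)\qquad(y\in\mathbb R).$$
Then
$$\int K_j^2\,dy=1,\qquad\int(T_j-y)K_j^2\,dy=0,\qquad\int(T_j-y)^2K_j^2\,dy=a. \tag{15}$$
Let $\Phi_j(X)=\int K_jXK_j\,dy$. In an eigenbasis of $T_j$, this map multiplies the entry between eigenvalues $t,t'$ by $e^{-(t-t')^2/(8a)}$. So $\Phi_j$ is a positive contraction on the real Hilbert space of Hermitian matrices with inner product $\tau(XY)$, and
$$\tau\big(X(1-\Phi_j)(X)\big)\le\frac{\|[T_j,X]\|_2^2}{8a}. \tag{16}$$

For $y\in\mathbb R^n$, let $K(y)=K_n(y_n)\cdots K_1(y_1)$. Then $\int\|K(y)\|_2^2\,dy=1$. With $V$ as in Section 4, we have $\sum_j(T_j-y_j)^2\ge V$ for all $y$. Hence
$$V\le\sum_jI_j,\qquad I_j=\int\|(T_j-y_j)K(y)\|_2^2\,dy .$$

Fix $j$ and write $M=K_n\cdots K_{j+1}$. By the trace property and (15), integrating over $y_1,\dots,y_{j-1}$ removes the factors $K_{j-1}\cdots K_1$. Next,
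$$(T_j-y_j)MK_j=[T_j,M]K_j+M(T_j-y_j)K_j .$$
By (15), the cross term vanishes on integrating over $y_j$. Therefore
$$I_j=a+\int\|[T_j,M]\|_2^2\,dy_{j+1}\cdots dy_n=a+2\tau\big(T_j\,(1-\Phi_n\cdots\Phi_{j+1})(T_j)\big).$$
Lemma 4 and (16) now give
$$V\le na+\frac1{2a}\sum_{j<k}\|[T_j,T_k]\|_2^2 .$$
Optimizing over $a$ proves (1).

For $\delta$-commuting matrices, (1) gives $V/n\le\delta\sqrt{n-1}$, which is the assertion on average variance. By (12), $s^3\le n(n-1)^{3/2}\delta^3<n^{5/2}\delta^3$. This proves the last assertion of Theorem C.

### 6.2. The lower bound

Let $p$ be a power of $2$ with $n/4<p\le n/2$. Let $O$ be a normalized $p\times p$ Hadamard matrix, so $O$ is orthogonal with entries $\pm p^{-1/2}$. On $(\mathbb C^2)^{\otimes p}$, with Pauli matrices $X_k,Y_k,Z_k$, put $W_l=\sum_kO_{lk}X_k$. Consider the tuple
$$Z_1,\dots,Z_p,\quad\sin(W_1/2),\dots,\sin(W_p/2),$$
padded with zeros to length $n$. The $W_l$ commute, and $\|[Z_k,W_l]\|=2/\sqrt p$. By (2), all commutators in the tuple are at most $1/\sqrt p\le2/\sqrt n$.

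Given a unit vector $v$, choose signs $\zeta_k$ with $\zeta_k\langle v,Z_kv\rangle\ge0$. Put
$$J=\frac1p\sum_k\zeta_kZ_k,\qquad z=\langle v,Jv\rangle\in[0,1],\qquad R_l=\sum_kO_{lk}\zeta_kY_k .$$
The first $p$ variances sum to $\sum_k(1-\langle v,Z_kv\rangle^2)\ge p(1-z)$.

For the other $p$ variances, note that $[W_l,R_l]=2iJ$ and $\sum_lW_l^2=\sum_lR_l^2=p$. We have
$$[e^{ihW_l},R_l]=-2\int_0^he^{isW_l}Je^{i(h-s)W_l}\,ds .$$
Since $\|e^{isW_l}v-v\|\le|s|\,\|W_lv\|$, the expectation of this commutator differs from $-2hz$ by at most $2h^2\|W_lv\|$. Taking $h=\pm\frac12$ and using (3), we obtain
$$2\operatorname{sd}_{p+l}(v)\,\|R_lv\|\ge z-\tfrac12\|W_lv\| .$$
Averaging over $l$ and applying Cauchy–Schwarz gives $\frac1p\sum_l\operatorname{var}_{p+l}(v)\ge\frac14(z-\frac12)_+^2$. Altogether,
$$\sum_j\operatorname{var}_j(v)\ge p\Big(1-z+\tfrac14\big(z-\tfrac12\big)_+^2\Big)\ge\frac p{16}>\frac n{64}.$$
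Multiply the tuple by $8\varepsilon\le1$. The resulting contractions have commutators at most $128\varepsilon^2/\sqrt n$ and average variance greater than $\varepsilon^2$ in every state. ∎

## 7. Commutators modulo compact operators

The following strengthens the AMU assertion of [L1, Theorem 4.1]. The thresholds are explicit, and one state is replaced by an orthonormal basis.

**Corollary 5.** *Let $T_1,\dots,T_n$ be bounded self-adjoint operators on a separable infinite-dimensional Hilbert space $H$. Let $\pi$ be the quotient map onto the Calkin algebra, and suppose that $\|\pi([T_j,T_k])\|\le\delta$ with $\delta>0$.*

1. *$H$ has an orthonormal basis whose vectors satisfy $\operatorname{var}_j(v)<n\delta/2$ for all $j$.*
2. *Suppose that $0<\varepsilon\le1$, $\delta\le10^{-7}\Delta(n,\varepsilon)$ and $\lambda\in\mathrm{sSp}^{\varepsilon/4}(\pi(T))$. Then $H$ has an orthonormal basis whose vectors satisfy $\|(T_j-\lambda_j)v\|<\varepsilon$ for all $j$.*

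*Proof.* Apply Theorem B or Theorem A in a faithful unital representation of the Calkin algebra. We obtain a state $\omega$ on $B(H)$, vanishing on the compact operators, such that $P_j=(T_j-\lambda_j)^2$ satisfies $\omega(P_j)<b$ for all $j$. In case 1, $\lambda_j=\omega(T_j)$ and $b=n\delta/2$. In case 2, $b=\varepsilon^2$. Fix $b'$ with $\max_j\omega(P_j)<b'<b$.

Glimm's lemma [BO, Lemma 1.4.11] says that a state on a separable unital $C^*$-subalgebra of $B(H)$ which vanishes on the compact operators is the pointwise limit of the vector states of an orthonormal sequence. Hence every closed subspace of finite codimension contains a unit vector $v$ with $\langle v,P_jv\rangle<b'$ for all $j$.

We finish with a standard mixing argument, in the spirit of [Bo]. Suppose that finitely many basis vectors have been chosen, spanning $E$, and let $v_0\perp E$ be any unit vector. Choose $N$ with $b'+\max_j\|P_j\|/N<b$. Successively choose unit vectors $v_1,\dots,v_{N-1}$ as in the previous paragraph, with $v_k$ orthogonal to $E$ and to all $v_l$ and $P_jv_l$ for $l<k$. The vectors
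$$f_r=N^{-1/2}\sum_{k=0}^{N-1}e^{2\pi irk/N}v_k\qquad(0\le r<N)$$
are orthonormal and orthogonal to $E$, and their span contains $v_0$. They satisfy
$$\langle f_r,P_jf_r\rangle\le b'+\|P_j\|/N<b .$$
Repeat this step, choosing $v_0$ so as to absorb each member of a dense sequence in turn. ∎
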